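\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\CA}{{\cal A}}
\newcommand{\dom}{\Diamond_{\cal A}}
\newcommand{\Hp}{{\cal H}^+}
\newcommand{\Hm}{{\cal H}^-}
\newcommand{\vac}{{\rm vac}}

\title{Teleology and Thermalization of Causal Holographic Information\\
for Regions of Any Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The causal holographic information $\chi$ of a boundary region depends on the
whole domain of dependence of that region, so it can react to a quench before
the quench takes place. Hubeny, Rangamani and Tonni found that round balls do
not show this teleology, while strips do. We treat all bounded connected regions
with $C^2$ boundary in planar Vaidya-AdS$_{d+1}$, for $d\ge3$ and a general
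non-decreasing mass profile. Before the quench, the change in $\chi$ is an exact
curvature integral over the boundary of a hyperbolic convex hull. It follows
that balls are the only regions which do not anticipate the quench, and that
every other region starts to respond exactly one inradius in advance. We then
derive the whole thermalization curve of a large region. Up to an area-law error
which is uniform in time, the change in $\chi$ is the flux of thermal entropy
through the past boundary of the domain of dependence. The extensive part of
$\chi$ is therefore causal for every shape. After a sudden quench it fills the
region at the speed of light, and saturates the causal bound on entanglement
growth.
\end{abstract}

\section{Introduction}
\label{s:intro}

Holography assigns two natural bulk surfaces to a spatial region $\CA$ of the
boundary. The extremal surface computes the entanglement entropy $S_\CA$
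\cite{RT,HRTak}. The other surface, $\Xi_\CA$, needs only the causal structure
for its definition: it is the edge of the set of bulk points which can both
receive signals from and send signals to the domain of dependence $\dom$. Its
area in Planck units is the causal holographic information $\chi_\CA$ of
\cite{HR}. The field theory meaning of $\chi_\CA$ is unsettled. A coarse-grained
entropy was proposed as its dual in \cite{KW}, and this proposal, along with a
large class of variants, was excluded in \cite{EW}. Exact statements about how
$\chi_\CA$ evolves are useful because any future candidate has to reproduce them.

The study of this evolution began with Hubeny, Rangamani and Tonni \cite{HRT},
who considered a thin null shell collapsing in AdS. Since $\dom$ extends to the
future of $\CA$, the surface $\Xi_\CA$ moves before the shell is injected. They
showed that for a round ball its area nevertheless stays at the vacuum value
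until the injection. For a strip in $d>2$ they argued, and checked numerically,
that the area grows in advance. In $d=2$ they also obtained the early and late
time expansions of $\chi_\CA$, and found that it stays close to $S_\CA$. Later
work determined the near-boundary form of $\Xi_\CA$ and its logarithmic divergence
for general shapes \cite{FM}, studied the topology of causal wedges
\cite{HRTglobal}, and computed $\chi_\CA$ numerically for timelike shells,
together with its saturation time \cite{KNSTV}. That matter crossing the
horizons generically raises $\chi_\CA$ is also an ingredient of \cite{EW}.

These results leave two questions open. Exactly which regions evolve causally?
And what is $\chi_\CA(t)$ during thermalization in $d>2$? For the entanglement
entropy of large regions the second question has a well developed answer
\cite{HM,LS,MS}. We know of no counterpart for $\chi_\CA$, even for a ball.

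We answer both questions for planar Vaidya-AdS, the second one up to area-law
terms. We assume no symmetry of $\CA$, and the shell need not be thin. The
answers point in opposite directions. At the exact level teleology is the rule:
every connected region other than a ball responds as early as causality permits.
At the extensive level it is absent: $\chi_\CA$ is a retarded functional of the
thermal entropy density.

The precise statements are in \S\ref{s:prelim}, where we also construct
$\Xi_\CA$. We treat times before the collapse in \S\ref{s:before} and times after
it in \S\ref{s:after}, and conclude in \S\ref{s:disc}. Appendix~\ref{s:uv}
contains the near-boundary estimates which remove the UV cutoff.

\section{Preliminaries}
\label{s:prelim}

We set the AdS radius to one and write $n=d-1\ge2$. The bulk metric is
\begin{equation}
ds^2=\frac{\hat g}{z^2}\,,\qquad
\hat g=-f\,dv^2-2\,dv\,dz+dx^2\,,\qquad f=1-m(v)\,z^d\,,
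\end{equation}
with $x\in\mathbb R^n$ and the boundary at $z=0$. The profile $m$ is piecewise
smooth, non-decreasing and bounded. It vanishes for $v<0$ and is positive for
$v>0$. We choose the unit of length so that $m\le1$. The thin shell is
$m=\Theta(v)$. A static black brane of mass $m(v)$ has entropy density
\begin{equation}
s(v)=\frac{m(v)^{n/d}}{4G_N}\,.
\end{equation}
In terms of $T=v+z$ and $X=(x,z)$,
\begin{equation}
\hat g=-dT^2+dX^2+m\,z^d\,dv^2\,.
\label{narrow}
\end{equation}
Hence every causal curve is also causal in the vacuum metric. Moreover $v$ never
decreases along a future-directed causal curve.

The region $\CA\subset\mathbb R^n$ is bounded, open and connected, has a $C^2$
boundary, and sits at boundary time $t$. Let $\rho(x)$ be the distance from $x$
to the complement of $\CA$, and let $a=\max\rho$ be the inradius. Fix $b>0$ such
that each point of $\partial\CA$ is touched by a ball of radius $b$ inside $\CA$
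and by another one outside. Then
\begin{equation}
\dom=\{|v-t|<\rho(x)\}\,,\qquad
{\cal H}^\pm=\partial I^\mp(\dom)\,,\qquad \Xi_\CA=\Hp\cap\Hm\,.
\end{equation}
Let $4G_N\,\chi^\varepsilon_\CA(t)$ be the area of the part of $\Xi_\CA$ with
$z\ge\varepsilon$. We subtract the value in pure AdS,
\begin{equation}
\delta\chi_\CA(t)=\lim_{\varepsilon\to0}
\big[\chi^\varepsilon_\CA(t)-\chi^\varepsilon_{\CA,\vac}\big]\,.
\label{dchi}
\end{equation}
Appendix~\ref{s:uv} shows that this limit exists.

\subsection{Results for $\chi_\CA$}

\begin{theorem}\label{t:one}
For $t\le0$, $\delta\chi_\CA(t)$ is non-decreasing in $t$, and it vanishes for
$t\le-a$. If $\CA$ is a round ball, it vanishes for all $t\le0$. For every other
region,
\begin{equation}
\delta\chi_\CA(t)>0\qquad\text{for all}\quad -a<t\le0\,.
\end{equation}
\end{theorem}

\begin{theorem}\label{t:two}
Let $\CA$ be the dilation by $R\ge1$ of a fixed region $\CA_1$. Then for all real $t$
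\begin{equation}
\bigg|\,\delta\chi_\CA(t)-\int_\CA d^nx\; s\big(t-\rho(x)\big)\bigg|
\le\frac{C}{G_N}\,R^{d-2}\,.
\label{main}
\end{equation}
The constant $C$ is independent of $t$ and $R$. It depends only on $d$, on
$\CA_1$, and on a positive lower bound for $m$ at one early time fixed by $d$
and $\CA_1$.
\end{theorem}

The integral in \eqref{main} is of order $R^{d-1}$ when $t>0$ is of order $R$.
The profile is not required to vary slowly. The statement about balls in
Theorem~\ref{t:one} is the result of \cite{HRT}; the converse and the onset time
are new.

\subsection{Null geodesics in Vaidya-AdS$_{d+1}$}

Let a prime denote the derivative with respect to $v$, and put $w=x'$. In an
affine parameter for $\hat g$, the velocity $\dot x$ is constant and
$\ddot v=\frac12\,\partial_zf\,\dot v^2$. Together with the null condition this gives
\begin{equation}
z'=\frac{|w|^2-f}{2}\,,\qquad w'=\frac d2\,m\,z^n\,w\,.
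\label{geo}
\end{equation}
No derivative of $m$ appears, so $z$ and $w$ are continuous across a thin shell.
This is the refraction law of \cite{HRT}. The radial ingoing rays, which have
constant $v$, are included as $|w|=\infty$.

Every causal curve obeys $z'\ge-f/2$, with equality for radial outgoing rays. So
a point can signal to the boundary precisely when its radial outgoing ray gets
there. We call the set of such points the exterior. It contains the region
$z<1$. It has $f>0$, because an outgoing ray on which $f\le0$ at some time keeps
$f\le0$ afterwards.

Label the radial outgoing rays by their arrival time $u$, so that $z=z(u,v)$ with
$z(u,u)=0$. Differentiating $\partial_vz=-f/2$ with respect to $u$ gives
\begin{equation}
\hat g=-\Omega\,du\,dv+dx^2\,,\qquad
\Omega=2\,\partial_uz=\exp\Big[-\frac d2\int_v^u d\bar v\;m(\bar v)\,z(u,\bar v)^n\Big]\le1\,.
\label{Omega}
\end{equation}
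The exterior is the region $v<u$. In these coordinates the metric is continuous
even at a thin shell.

Consider a bulk null geodesic which meets the boundary. It cannot do so with
$|w|=1$, since $z=0$, $|w|=1$ solves \eqref{geo} and solutions are unique. An
arriving geodesic thus has $|w|<1$ at the boundary, and a departing one has
$|w|>1$. In both cases it is transverse to the boundary.

Now take a bulk point $(u,v,x)$. Let $w_+$ be the value of $w$ there on a geodesic
going to the boundary, and $w_-$ its value on one coming from the boundary. The
first geodesic stays at least as deep as the radial ray $u$, and arrives no
earlier. On the second, $|w|$ never decreases. Integrating \eqref{geo} we find
\begin{equation}
|w_+|<\Omega(u,v)\le1<|w_-|\,.
\label{wbound}
\end{equation}

\subsection{Construction of $\Xi_\CA$}

For a general region the horizons ${\cal H}^\pm$ need not be smooth, so we use
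only their standard properties as achronal boundaries. They are Lipschitz
hypersurfaces. Each of their points is joined to the closure of $\dom$ by at least
one null generator, and limits of generators are generators. If a subsurface of
${\cal H}^\pm$ is differentiable at $p$, its tangent space is orthogonal to every
generator through $p$. This last fact holds because the subsurface touches,
without crossing, the light cone of a nearby point on that generator.

Put $\tau=(u+v)/2$ and $\zeta=(u-v)/2$. Since $\partial_\tau$ is timelike, in the
exterior the horizons are graphs $\tau=\tau_\pm(\zeta,x)$. A vector
$(\delta u,\delta v,\delta x)$ is orthogonal to a generator when
\begin{equation}
\Omega\,\delta u+|w_\pm|^2\,\delta v=2\,w_\pm\cdot\delta x\,.
\label{orth}
\end{equation}
Setting $\delta x=0$ gives, almost everywhere,
$\partial_\zeta\tau_\pm=(|w_\pm|^2-\Omega)/(|w_\pm|^2+\Omega)$. By \eqref{wbound}
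this is negative for $\tau_+$ and positive for $\tau_-$. By compactness of the
set of generators, it is locally bounded away from zero.

Thus $\tau_+-\tau_-$ decreases strictly with $\zeta$. At $\zeta=0$ it equals
$2\rho(x)$ for $x\in\CA$ and is non-positive otherwise. It is negative for
$\zeta>a$, since $u\le t+a$ on $\Hp$ and $v\ge t-a$ on $\Hm$. We conclude that
\emph{$\Xi_\CA$ is a locally Lipschitz graph over $\CA$.}

The point of $\Xi_\CA$ above $x$ satisfies
\begin{equation}
u\ge t+\rho(x)\,,\qquad t-\rho(x)-z\le v\le t-\rho(x)\,.
\label{where}
\end{equation}
If the first or the last inequality failed, a radial ray would put the point in
$I^-(\dom)$ or $I^+(\dom)$. For the middle one, the point is reached causally from
some boundary point $y$ at a time at least $t-\rho(y)$. By \eqref{narrow},
$v+z\ge t-\rho(y)+|x-y|\ge t-\rho(x)$.

Tangent vectors of $\Xi_\CA$ obey both equations \eqref{orth}. Their difference
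gives $\delta v=2(w_--w_+)\cdot\delta x/(|w_-|^2-|w_+|^2)$. The one with $w_+$
turns the squared norm $\delta x^2-\Omega\,\delta u\,\delta v$ into
$|\delta x-w_+\delta v|^2$. Taking the determinant, the area element is, almost
everywhere,
\begin{equation}
dA=\frac{J}{z^n}\,d^nx\,,\qquad
J=\frac{|w_--w_+|^2}{|w_-|^2-|w_+|^2}\,,
\label{J}
\end{equation}
with $J=1$ if $|w_-|=\infty$. Wherever $\Omega<1$, \eqref{wbound} implies
\begin{equation}
\frac{1-\Omega}{1+\Omega}\le J\le\frac{1+\Omega}{1-\Omega}\,.
\label{Jbound}
\end{equation}

\subsection{The surface $\Xi_\CA$ in the vacuum}
\label{s:dome}

In pure AdS the horizons are $T=t\pm h(X)$, where
\begin{equation}
h(X)=\max_{y\in\overline\CA}\big[\rho(y)-|X-y|\big]
\end{equation}
and boundary points $y$ are regarded as points of $\mathbb R^d$ with $z=0$. The
set $U=\{h>0\}\subset\mathbb R^d$ is the union of the balls $B(y,\rho(y))$. The
vacuum surface is $\Delta=\partial U\cap\{z>0\}$, at $T=t$. It bounds the
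hyperbolic convex hull of the complement of $\CA$, and is known in hyperbolic
geometry as the \emph{dome} of $\CA$ \cite{EM}; see \cite{Feiszli} for smooth
plane domains. We derive the properties that we need.

Take $X\in\overline U$ with $z>0$ and a maximizer $y$. Put
\begin{equation}
r=\rho(y)\,,\qquad e=\frac{X-y}{|X-y|}\,,\qquad P=y+r\,e\,.
\end{equation}
The one-sided derivative of $\rho$ at $y$ along a horizontal vector $\xi$ is the
minimum of $\xi\cdot(y-q)/r$ over the nearest points $q\in\partial\CA$. Maximality
therefore gives $\xi\cdot e\le\max_q\xi\cdot(q-y)/r$ for all $\xi$. So the
horizontal part of $e$ is a convex combination $\sum c_i\,e_i$ of unit vectors
$e_i=(q_i-y)/r$ pointing to nearest points. For any boundary point $\tilde y$ and
any $\ell$ it follows that
\begin{equation}
|y+\ell\,e-\tilde y|^2=\sum_ic_i\,|y+\ell\,e_i-\tilde y|^2\,.
\end{equation}
For $\ell=r$ each distance on the right is at least $\rho(\tilde y)$. Hence
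$P\notin U$, and so $P\in\Delta$. For $\ell=r+b$ the points $y+\ell e_i$ are the
centres of the outer touching balls at $q_i$, and so
\begin{equation}
|P+b\,e-\tilde y|\ge\rho(\tilde y)+b\qquad\text{for all }\tilde y\in\overline\CA\,.
\label{outer}
\end{equation}
Since $e_z>0$, there are at least two nearest points, which forces $b\le r\le a$.

Thus $\partial U$ is touched at each point by a ball of radius $b$ from either
side. At its points with $z=0$ this is the definition of $b$. So $\partial U$ is a
compact $C^{1,1}$ hypersurface with outward normal $e$. On $\Delta$, the radius
$r=z_P/e_z$ and the centre $y=P-re$ are uniquely determined by $P$ and are locally
Lipschitz. The Euclidean principal curvatures exist almost everywhere and satisfy
$-1/b\le\kappa_i\le1/r$. We define
\begin{equation}
K_i=1-r\,\kappa_i\,,\qquad 0\le K_i\le1+a/b\,.
\end{equation}
The vacuum area element is $dA_\vac=z_P^{-n}\,dA_E$, with $dA_E$ the Euclidean one.

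Every $X\in\overline U$ with $z>0$ lies on a segment
\begin{equation}
X=y+\mu\,r\,e=P-h\,e\,,\qquad h=h(X)=(1-\mu)\,r\,,\qquad0<\mu\le1\,.
\label{segment}
\end{equation}
The $1$-Lipschitz function $h$ changes at unit rate along these segments. Two of
them cannot cross, since cutting the corner would violate the Lipschitz bound. We
call $P$ the \emph{foot} of $X$.

Finally $e_z\le z_P/b$, so $\partial U$ crosses $z=0$ orthogonally. Take $\CA=R\CA_1$
and rescale from $R=1$. The Euclidean area of the band $z_1<z_P<z_2$ is then at most
$CR^{n-1}(z_2-z_1)$, provided that $z_2\le b/2$ or $z_1=0$. Since $n\ge2$, this gives
\begin{equation}
4G_N\,\chi^\varepsilon_{\CA,\vac}\le C\,R^{n-1}\,\varepsilon^{1-n}\,.
\label{vacarea}
\end{equation}

\section{Before the collapse}
\label{s:before}

In this section $t\le0$. It was observed in \cite{HRT} that $\Xi_\CA$ then slides
along the unperturbed past horizon, so that its area is governed by the expansion
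of that horizon. The dome allows us to make this exact for every shape.

\subsection{Determining $\chi_\CA$}

By \eqref{where}, $\Xi_\CA$ lies in $v<0$, where $\Hm$ has its vacuum form
$T=t-h(X)$. By \eqref{narrow} it also lies in $T\le t+h(X)$, so $X\in\overline U$.
Hence $\Xi_\CA$ lies on the family of null rays given by \eqref{segment} and
$T=t-h$.

The part of each ray in $I^-(\dom)$ is an initial segment, which contains small
$\mu$ and excludes $\mu=1$. By \eqref{wbound} the ray is transverse to $\Hp$. So it
meets $\Xi_\CA$ exactly once, at a locally Lipschitz value $\mu(P)$. We measure
the retreat of $\Xi_\CA$ by
\begin{equation}
\lambda(P)=\frac1{\mu(P)}-1\ge0\,.
\end{equation}

Let $\kappa$ be the shape operator of $\Delta$. A displacement $\delta P$ of the
foot moves the point of $\Xi_\CA$ by $\delta T=-\delta h$ and
$\delta X=(1-h\kappa)\,\delta P-e\,\delta h$. The squared norm of this vector is
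$|(1-h\kappa)\,\delta P|^2$. Using $z=\mu z_P$ and $(1-h\kappa_i)/\mu=1+\lambda K_i$,
we obtain $dA=\prod_i(1+\lambda K_i)\,dA_\vac$. Appendix~\ref{s:uv} shows that the
cutoff in \eqref{dchi} may be imposed on $z_P$ instead of $z$. Therefore
\begin{equation}
\delta\chi_\CA(t)=\frac1{4G_N}\int_\Delta dA_\vac\,
\Big[\prod_{i=1}^n\big(1+\lambda K_i\big)-1\Big]\,.
\label{steiner}
\end{equation}
The $K_i$ depend only on the shape, and the quench enters only through $\lambda$.

Raising $t$ by $\Delta t$ is equivalent to replacing $m(v)$ by
$m(v+\Delta t)\ge m(v)$. This narrows the light cones and shrinks $I^-(\dom)$. So
$\lambda$ is non-decreasing in $t$, and by \eqref{steiner} so is $\delta\chi_\CA$.

\subsection{Which regions evolve causally}

We first locate the part of the surface that has moved:
\begin{equation}
\lambda(P)>0\quad\Longleftrightarrow\quad t+r(P)>0\,.
\label{moved}
\end{equation}
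Consider the vacuum null segment from $(t,P)$ to the point $(t+r,y)$ on the future
boundary of $\dom$. If $t+r\le0$, it lies in $v\le0$ and is still causal, so
$\lambda=0$.

Conversely, suppose that $\lambda=0$. Then a generator of $\Hp$ runs from $(t,P)$
to a point $(\tilde t,\tilde y)$ in the closure of $\dom$. By \eqref{narrow} and
$h(P)=0$,
\begin{equation}
|P-\tilde y|\le\tilde t-t\le\rho(\tilde y)\le|P-\tilde y|\,.
\end{equation}
All of these are equalities, so the generator is the vacuum segment just described.
If $t+r>0$, the last stretch of that segment has $m\,z^d\,\dot v^2>0$ and is
spacelike. This is impossible, and \eqref{moved} follows.

Since $r\le a$, we get $\delta\chi_\CA=0$ for $t\le-a$. For a ball, $\Delta$ is a
hemisphere, all $K_i$ vanish, and $\delta\chi_\CA=0$ for all $t\le0$.

Now suppose that $\delta\chi_\CA(t)=0$ at a single time $-a<t\le0$. The integrand of
\eqref{steiner} is at least $\lambda\sum_iK_i$. So all $K_i$ vanish almost
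everywhere on the open set $O=\{r>|t|\}$. Differentiating $y=P-re$ there gives
\begin{equation}
\delta y=(1-r\kappa)\,\delta P-e\,\delta r=-e\,\delta r\,.
\end{equation}
The left side is horizontal while $e_z>0$, so $\delta r=0$ and $\delta y=0$. Thus
$r$ and $y$ are locally constant on $O$.

The set $\{r=a\}$ is contained in $O$, so it is both open and closed in $\Delta$.
It is not empty, since it contains the top of the hemisphere over a largest
inscribed ball. The dome is a graph over the connected set $\CA$, so this set is
all of $\Delta$, and $y$ is constant. Then $\Delta$ lies on a single hemisphere
whose base is contained in $\CA$, and $\CA$ is that base. This proves
Theorem~\ref{t:one}.

The derivation also applies to an infinite strip of half-width $a$, per unit
transverse volume. Its dome is a half-cylinder with $r=a$ and $K_i=(0,1,\dots,1)$.
The integrand of \eqref{steiner} is $(1+\lambda)^{d-2}-1$, which is positive
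everywhere once $t>-a$. This confirms the behaviour seen numerically in \cite{HRT}.

\section{After the collapse}
\label{s:after}

We now prove Theorem~\ref{t:two}. The idea is that, away from $\partial\CA$, the
surface $\Xi_\CA$ is exponentially close to the event horizon, and \eqref{Jbound}
fixes its area element there. In this section $C$ denotes constants of the type
allowed in the theorem.

Appendix~\ref{s:uv} provides a depth $z_0\le1/4$, depending only on $d$ and
$\CA_1$, such that
\begin{equation}
G_N\,\big|\delta\chi_\CA(t)-\chi^{z_0}_\CA(t)\big|\le C\,R^{n-1}\,.
\label{finite}
\end{equation}
It is therefore enough to estimate $\chi^{z_0}_\CA$. The level sets of $\rho$ are
obtained by moving $\partial\CA$ along its normals, so their area is at most
$(1+a/b)^{n-1}{\rm Area}(\partial\CA)$. The coarea formula then gives, for any $F\ge0$,
\begin{equation}
\int_\CA d^nx\;F(\rho(x))\le C\,R^{n-1}\int_0^\infty d\ell\;F(\ell)\,.
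\label{coarea}
\end{equation}

\subsection{Approach of $\Xi_\CA$ to the event horizon}

Let $t\ge0$. The event horizon is $z_H(v)=\lim_{u\to\infty}z(u,v)$. It satisfies
\begin{equation}
z_H\ge1\,,\qquad z_H'=-\tfrac12\big(1-m\,z_H^d\big)\in[-\tfrac12,0]\,.
\label{horizon}
\end{equation}

Take a point of $\Xi_\CA$ at which $z\ge z_0$ or $\rho\ge z_0$. Radial outgoing
rays have $|z'|\le1/2$, so $u-v\ge2z$. Combining this with \eqref{where} gives
\begin{equation}
u-v\ge2\max(\rho,z)\,,\qquad u\ge t+\max(\rho,z/2)\,.
\end{equation}
In particular $u\ge z_0/2$, and hence
\begin{equation}
W\equiv u-\max(v,z_0/4)\ge\max(\rho/2,\,z_0/4)\,.
\end{equation}

Now follow any radial ray $\bar u\ge u$ backwards from the boundary. It has
$|z'|\ge1/4$ as long as $z\le1/2$. So after an interval $z_0/8$ of advanced time
its depth is at least $z_0/32$, and the depth keeps increasing. On a part of the
integration range in \eqref{Omega} of length at least $(W+\bar u-u)/2$, we
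therefore have both $z\ge z_0/32$ and $m\ge m(z_0/4)$. This yields
\begin{equation}
\Omega(\bar u,v)\le e^{-\gamma\,(W+\bar u-u)}\,,\qquad
\gamma=\frac d4\,m(z_0/4)\Big(\frac{z_0}{32}\Big)^n>0\,.
\end{equation}
From \eqref{Jbound} and $\partial_uz=\Omega/2$ we obtain
\begin{equation}
|J-1|\le C\,e^{-\gamma\rho/2}\,,\qquad
0<z_H(v)-z=\frac12\int_u^\infty d\bar u\;\Omega(\bar u,v)\le\frac{e^{-\gamma\rho/2}}{2\gamma}\,.
\end{equation}

When $\rho$ exceeds a suitable constant, these bounds imply $z\ge1/2$, so the
point is not removed by the cutoff $z_0$. For smaller $\rho$, both
$\Theta(z-z_0)\,J\,z^{-n}$ and $z_H^{-n}$ are bounded. Hence, for almost every $x\in\CA$,
\begin{equation}
\big|\,\Theta(z-z_0)\,J\,z^{-n}-z_H(v)^{-n}\big|\le C\,e^{-\gamma\rho(x)/2}\,.
\end{equation}
Integrating with \eqref{J} and \eqref{coarea},
\begin{equation}
\bigg|\,4G_N\,\chi_\CA^{z_0}(t)-\int_\CA d^nx\;z_H\big(v(x)\big)^{-n}\bigg|\le C\,R^{n-1}\,.
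\label{step1}
\end{equation}

\subsection{Determining $\chi_\CA$}

It remains to replace $v(x)$ by $v_0=t-\rho(x)$, and the event horizon by the
instantaneous equilibrium horizon. Neither replacement is accurate at every point.
However, the error of each has a bounded integral over time, which is all that
\eqref{coarea} requires.

By \eqref{where} and \eqref{horizon},
$0\le v_0-v\le z_H(v)\le z_H(v_0)+\frac12(v_0-v)$. So $v_0-v\le2z_H(v_0)$. Since
$z_H^{-n}$ is non-decreasing,
\begin{equation}
0\le z_H(v_0)^{-n}-z_H(v)^{-n}\le E(v_0)\equiv
\int_{v_0-2z_H(v_0)}^{v_0}d\bar v\;\big(z_H^{-n}\big)'(\bar v)\,.
\end{equation}
A given $\bar v$ contributes to $E(v_0)$ only when
$0\le v_0-\bar v\le2z_H(v_0)\le2z_H(\bar v)$. Exchanging the order of integration,
\begin{equation}
\int_{-\infty}^\infty dv_0\;E(v_0)\le2\int_{-\infty}^\infty d\bar v\;z_H\,\big(z_H^{-n}\big)'
\le2n\int_1^\infty\frac{dz}{z^n}=\frac{2n}{n-1}\,.
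\label{err1}
\end{equation}

Next, $0\le m z_H^d\le1$ implies $(mz_H^d)^{n/d}\ge mz_H^d$. Thus
\begin{equation}
0\le z_H^{-n}-m^{n/d}\le z_H^{-n}\big(1-mz_H^d\big)=-2\,z_H'\,z_H^{-n}\,,
\label{err2}
\end{equation}
and the integral of the right side over all times is at most $2/(n-1)$.

By \eqref{coarea}, \eqref{err1} and \eqref{err2}, we may replace $z_H(v(x))^{-n}$ in
\eqref{step1} by $m(t-\rho(x))^{n/d}$ at a cost $CR^{n-1}$. Together with
\eqref{finite}, this is \eqref{main} for $t\ge0$.

For $t\le0$ the integral in \eqref{main} vanishes. Theorem~\ref{t:one} and the case
$t=0$ then give $0\le\delta\chi_\CA(t)\le\delta\chi_\CA(0)\le CR^{d-2}/G_N$. This
completes the proof of Theorem~\ref{t:two}.

\subsection{Comparison with $S_\CA$}

For the thin shell, $s(v)=s_{\rm eq}\,\Theta(v)$, and \eqref{main} becomes
\begin{equation}
\delta\chi_\CA(t)=s_{\rm eq}\,{\rm Vol}\{x\in\CA:\ \rho(x)<t\}+O(R^{d-2})\,.
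\label{tsunami}
\end{equation}
For a ball of radius $R$ and $0\le t\le R$, the volume is
${\rm Vol}(\CA)\,[1-(1-t/R)^{d-1}]$.

The volume in \eqref{tsunami} is the part of $\CA$ swept by a front which leaves
$\partial\CA$ at the speed of light. The picture of such a front is due to Liu and
Suh \cite{LS}. Afkhami-Jeddi and Hartman \cite{AH} showed that $s_{\rm eq}$ times
this volume is an upper bound on the extensive entanglement entropy after a quench;
see also \cite{CLM,MS}. We have found that $\chi_\CA$ attains this bound, for every
shape and at all times.

The entanglement entropy does not attain it. For $1\ll t\ll R$ it grows as
$v_E\,s_{\rm eq}\,{\rm Area}(\partial\CA)\,t$, where \cite{HM,LS}
\begin{equation}
v_E=\frac{\sqrt d\,(d-2)^{\frac12-\frac1d}}{[2(d-1)]^{1-\frac1d}}<1\qquad(d\ge3)\,.
\end{equation}
In the same window \eqref{tsunami} gives the same expression with $v_E$ replaced
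by $1$. So $\delta\chi_\CA-\delta S_\CA$ grows linearly, at the rate
$(1-v_E)\,s_{\rm eq}\,{\rm Area}(\partial\CA)$. The closeness of $\chi_\CA$ and
$S_\CA$ found in \cite{HRT} is special to $d=2$, where $v_E=1$.

\section{Discussion}
\label{s:disc}

We have determined which regions anticipate a Vaidya quench, and how large regions
thermalize after it. The first result shows that the causal evolution found for
balls in \cite{HRT} characterizes them. There is also no intermediate case: a
smooth connected region either does not respond before the quench, or responds from
the moment at which the highest tip of $\dom$ enters the shell.

The second result limits the size of this effect. The integral in \eqref{main} is
the flux of the entropy current $s\,\partial_v$ through the past null boundary of
$\dom$, and it involves $m$ only at times earlier than $t$. Two profiles which agree
up to time $t$ therefore give the same $\delta\chi_\CA(t)$ up to area-law terms,
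whatever they do later. This applies also when the second injection of energy acts
on a state which is already excited. A dual of $\chi_\CA$ must reduce to this flux
at the extensive level, and must still reproduce the strictly positive advance
response \eqref{steiner}.

We have not computed the $O(R^{d-2})$ term in \eqref{main}. The formula therefore
does not resolve structure on the thermal time scale, such as the analogues of the
early and late time expansions of \cite{HRT}. For $t>0$ it establishes monotonicity
of $\delta\chi_\CA$ only up to this term. Nor have we treated regions with corners,
or global AdS. In the latter case causal wedges can have non-trivial topology
\cite{HRTglobal}, and the graph property of $\Xi_\CA$ would need to be replaced.

\appendix
\section{Computational details near the boundary}
\label{s:uv}

Here $t$ is arbitrary, and the constants implicit in $O(\cdot)$ depend only on $d$
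and $a/b$. We take $z_0\le\min(1/4,b/8)$, small enough in terms of these two
numbers. For $\CA=R\CA_1$ with $R\ge1$, one choice of $z_0$ serves for all $R$. We
will show that each $P\in\Delta$ with $z_P\le2z_0$ is the foot of exactly one point
of $\Xi_\CA$, and that at this point
\begin{equation}
z=z_P\,\big(1+O(z_P^d)\big)\,,\qquad dA=\big(1+O(z_P^d)\big)\,dA_\vac\,.
\label{uv}
\end{equation}

\subsection{Position of $\Xi_\CA$}

Let $p=(T,X)\in\Xi_\CA$ have depth $z\le2z_0$. By \eqref{narrow},
$|T-t|\le h(X)$, so $X$ has the form \eqref{segment}. Consider motion in either
direction along the straight segment between $X$ and $y$, with speed
$|dX/dT|=c\equiv\sqrt{1-4z^d}$. It has $|dv/dT|\le2$ and depth at most $z$, so it is
causal by \eqref{narrow}. As $p$ is in neither $I^-(\dom)$ nor $I^+(\dom)$, we need
$T+\mu r/c\ge t+r$ and $T-\mu r/c\le t-r$. Hence
\begin{equation}
\mu\ge c\,,\qquad h\le4\,a\,z^d\,.
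\label{hsmall}
\end{equation}
Since $z=\mu z_P$, this proves the first relation in \eqref{uv}. In particular,
points with $z\le z_0$ have $z_P\le2z_0$.

\subsection{Direction of the generators}

Let any generator of $\Hp$ through $p$ end at $(\tilde t,\tilde y)$. We claim that
$\rho(\tilde y)\ge b$. Otherwise $\tilde y$ lies on a radius of an inner touching
ball, and a boundary light ray continues the generator to the future tip of that
ball's diamond. The resulting curve has a corner, which would put $p$ in $I^-(\dom)$.

Write $X-\tilde y=\ell\,\tilde e$ with $|\tilde e|=1$. The definition of $h$ gives
$\ell\ge\rho(\tilde y)-h\ge b/2$. Causality gives
$\ell\le\tilde t-T\le\rho(\tilde y)+h$. Then \eqref{outer} implies
$|\ell\,\tilde e+(b+h)\,e|\ge\ell+b-h$. Squaring this,
\begin{equation}
|\tilde e-e|^2\le\frac{4h\,(\ell+b)}{\ell\,(b+h)}\le\frac{12\,h}{b}=O(z^d)\,.
\label{chord}
\end{equation}

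Next we compare the chord $\tilde e$ with the tangent at $p$. The horizontal
direction of the generator is fixed. Its slope $\sigma=dz/|dx|$ and the auxiliary
quantity $\eta=\sqrt{\sigma^2+f}$ are
\begin{equation}
\sigma=\frac{|w|^2-f}{2|w|}\,,\qquad\eta=\frac{|w|^2+f}{2|w|}\,.
\end{equation}
From \eqref{geo}, with $m'$ understood as a measure at a thin shell,
\begin{equation}
\sigma'=\frac d2\,m\,z^n|w|+\frac{z^d\,m'}{2|w|}\ge0\,,\qquad
|\eta'|=\frac{z^d\,m'}{2|w|}\le\frac{z^d\,m'}{f}\,\eta\,.
\label{slope}
\end{equation}
By the first equation, the depth is monotonic along the generator, and $|\sigma|$
increases from a value $\sigma_0$ at the boundary to a value $\sigma_1$ at $p$. The
slope of the chord lies between the two. It is at most $1$, because $\ell\ge b/2$
and $z\le b/4$. By the second equation and $\int m'\,dv\le1$, the quantity $\eta$
changes by a factor $1+O(z^d)$. Since $\sigma_0\le1$, we get
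$\sigma_1^2-\sigma_0^2=O(z^d)$, and so $\sigma_1-\sigma_0=O(z^{d/2})$.

The same argument applies to $\Hm$, since \eqref{slope} holds for ingoing geodesics
too. Combining with \eqref{chord}, all generators through $p$ have tangents
\begin{equation}
k_\pm=(1,\mp e)+O(z^{d/2})
\label{kpm}
\end{equation}
in the coordinates $(T,X)$.

\subsection{Area and removal of the cutoff}

For $z<1$ the horizons are graphs $T=T_\pm(X)$. Fix $P$ with $z_P\le2z_0$, and
consider $T_+-T_-$ along the segment \eqref{segment} as a function of $h$. It is
non-positive at $h=0$ by \eqref{narrow}. It is positive for small $\mu$, by the
curves used for \eqref{hsmall}. Near each of its zeros, \eqref{kpm} shows that it
increases at a rate close to $2$. So there is exactly one zero, and it depends on
$P$ in a locally Lipschitz way.

A tangent vector of $\Xi_\CA$ is orthogonal to $k_\pm$. Let $\delta X_\perp$ be the
part of its spatial component orthogonal to $e$. By \eqref{kpm}, both $\delta T$ and
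$e\cdot\delta X$ are $O(z^{d/2})\,|\delta X_\perp|$. Its squared norm in
\eqref{narrow} is therefore $(1+O(z^d))\,|\delta X_\perp|^2$. Also
$\delta X_\perp=(1-h\kappa)\,\delta P$, and $|h\kappa_i|\le h/b=O(z^d)$. This proves
the second relation in \eqref{uv}.

We can now apply the band estimate of \S\ref{s:dome}. The difference of area
elements is integrable at the boundary:
\begin{equation}
\int_{z_P<z_0}|dA-dA_\vac|\le C\,R^{n-1}\int_0^{z_0}dz\;z^{d-n}\le C\,R^{n-1}\,z_0^2\,.
\end{equation}
For $\varepsilon\le z_0$, the conditions $z\ge\varepsilon$ and $z_P\ge\varepsilon$
differ only within a band of height $O(\varepsilon^{d+1})$. The area of that band is
at most $CR^{n-1}\varepsilon^2$.

Hence the limit \eqref{dchi} exists, and it is unchanged if the cutoff is imposed on
$z_P$. Moreover $\delta\chi_\CA$ differs from
$\chi^{z_0}_\CA-\chi^{z_0}_{\CA,\vac}$ by at most $CR^{n-1}z_0^2/G_N$. Together with
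\eqref{vacarea}, this is \eqref{finite}.

\end{document}
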